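\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{ques}[lemma]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[A symplectic Lin theorem]{A symplectic Lin theorem for Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given two smooth functions on a symplectic manifold of dimension at least $4$, we compute their uniform distance to the pairs of Lipschitz functions whose Poisson bracket vanishes almost everywhere. The answer is homological. On a closed manifold with rational symplectic class it is at most a constant times the square root of the $L^1$ norm of the bracket, so almost commuting functions are nearly commuting. For smooth commuting pairs this is false, by a theorem of Buhovsky. On $\R^{2n}$ and on $\mathbb{C}P^n$ the distance is always zero, so the $C^0$-rigidity of the Poisson bracket breaks down for Lipschitz functions.
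\end{abstract}

\maketitle

\section{Introduction and results}

Although the Poisson bracket is made of first derivatives, it resists perturbations which are small only in the uniform norm $\|\cdot\|$. Cardin and Viterbo~\cite{CV} found that two smooth functions commute as soon as they are uniform limits of commuting smooth functions. Entov and Polterovich~\cite{EP} (see also~\cite{B1}) proved that $\|\{f,g\}\|$ is lower semi-continuous. Lower bounds for the distance from a given pair to the commuting ones were developed in~\cite{BEP}. Upper bounds require a construction of commuting pairs, and here much less is known. The basic problem is due to Polterovich (see~\cite{Z,B2}):

\begin{ques}\label{Q}
Given a closed symplectic manifold, is there a constant $C$ such that every pair of smooth functions $f,g$ lies within uniform distance $C\|\{f,g\}\|^{1/2}$ of a Poisson commuting pair?
\end{ques}

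The question was posed for smooth commuting pairs. Zapolsky~\cite{Z} gave a positive answer on surfaces, even with the $L^1$ norm of the bracket. Buhovsky~\cite{B2} gave a negative answer on every manifold of higher dimension, by means of an obstruction which comes from pseudo-holomorphic curves. We show that this obstruction, and every other one that is not homological, disappears once the first derivatives are only required to be bounded.

Two Lipschitz functions are said to \emph{commute} if their Poisson bracket vanishes almost everywhere. The functions that we construct have mild singularities. We call a function \emph{admissible} if it is locally Lipschitz, and is smooth outside a closed subset of a finite union of submanifolds of codimension $2$.

Let $(M,\omega)$ have dimension $2n$, let $f,g\in C_c^\infty(M)$, and put $\Phi=(f,g)$. We use the maximum norm on the target $\R^2$. The fibre of $\Phi$ over a regular value $y\neq0$ is a closed oriented submanifold of codimension $2$. Let $\rad(f,g)$ be the supremum of those $r>0$ for which there exist a regular value $y\ne0$ and a connected component $U$ of $\{|\Phi-y|<r\}$ with
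\begin{equation}\label{E:rad}
\int_{U\cap\Phi^{-1}(y)}\omega^{n-1}\neq0 .
\end{equation}
If there is no such $r$, put $\rad(f,g)=0$. Our main result is an exact formula.

\begin{theorem}\label{T:main}
Let $(M,\omega)$ be a symplectic manifold of dimension $2n\geqslant4$, and let $f,g\in C^\infty_c(M)$. Then
$$\inf\,\max\big(\|F-f\|,\|G-g\|\big)=\rad(f,g),$$
where the infimum is over all commuting pairs of compactly supported Lipschitz functions $F,G$. The infimum over the admissible ones is the same.
\end{theorem}

The integral in~\eqref{E:rad} does not change when $y$ is replaced by another non-zero regular value in the same square. Integrating over the square, we see that it equals $(4r^2n)^{-1}\int_U\{f,g\}\,\omega^n$. This gives

\begin{corollary}\label{C:Lin}
Let $2n\geqslant4$, and assume that the periods of $\omega^{n-1}$ lie in $\nu\mathbb{Z}$ for some $\nu>0$. Then for all $f,g\in C_c^\infty(M)$ and all
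$$\delta>\frac12\Big(\frac1{n\nu}\int_M|\{f,g\}|\,\omega^n\Big)^{1/2}$$
there are commuting admissible functions $F,G$ with $\|F-f\|,\|G-g\|<\delta$. In particular, with Lipschitz commuting pairs, Question~\ref{Q} has a positive answer on every closed manifold with rational symplectic class.
\end{corollary}

Often no smallness of the bracket is needed. The integral in~\eqref{E:rad} vanishes if $\omega$ is exact near the fibre. It also vanishes if $M$ is closed and $b_2(M)=1$. Indeed, a component of a regular fibre has trivial normal bundle, so its Poincar\'e dual has square zero, whereas $[\omega]^2\neq0$. Hence we get

\begin{corollary}\label{C:dense}
Let $2n\geqslant4$. If $\omega$ is exact, or if $M$ is closed and $b_2(M)=1$, then every pair of compactly supported continuous functions is a uniform limit of commuting admissible pairs. On an arbitrary $M$, this holds for every pair supported in a Darboux chart.
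\end{corollary}

Thus the rigidity theorems of~\cite{CV,EP} fail for Lipschitz approximations, on every symplectic manifold of dimension at least $4$. Samvelyan~\cite{Sa} obtained flexibility by weakening the topology on functions to $L^q$, $q<\infty$. Here the topology is the uniform one, and the bracket vanishes exactly.

Corollary~\ref{C:Lin} is sharp in three respects.

\begin{proposition}\label{P:sharp}
\begin{enumerate}
\item[(a)] In dimension at least $4$, the answer to Question~\ref{Q} is negative if one of the two commuting Lipschitz functions is required to be $C^1$.
\item[(b)] On a product of two $2$-tori with incommensurable areas, the answer is negative even for Lipschitz commuting pairs.
\item[(c)] Every symplectic $4$-manifold carries triples of functions in $C_c^\infty$ with arbitrarily small pairwise brackets, which are at distance at least $1$ from all pairwise commuting Lipschitz triples.
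\end{enumerate}
\end{proposition}

All the singularities in our construction come from the map
\begin{equation}\label{E:cover}
\varpi:\mathbb{C}\to\mathbb{C},\qquad \varpi(\rho e^{i\theta})=\tfrac{1}{\sqrt2}\,\rho e^{2i\theta},
\end{equation}
a branched double cover which is Lipschitz and preserves the area form. This cover underlies Nelson's example of commuting vector fields with non-commuting flows~\cite[VIII.5]{RS}, and its graph is one of the Lagrangian cones of Schoen and Wolfson~\cite{SW}. For individual Lagrangians, flexibility caused by singular points is known from Givental~\cite{Gi} and Eliashberg--Murphy~\cite{EM}. The idea of removing a holonomy by writing it as a product of commutators goes back to Thurston~\cite{Th}, and was used for symplectic packings by Edtmair~\cite{E2}. Our use of disjoint copies in Claim~\ref{Cl:gauge} resembles Sikorav's trick~\cite{Si}. The last step of the proof, which collapses the target onto a grid, follows~\cite{Z}.

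\begin{remark}
Two almost commuting Hermitian matrices are nearly commuting by Lin's theorem~\cite{L}, and the optimal exponent is $1/2$~\cite{KS}. For three matrices this fails~\cite{D}. Corollary~\ref{C:Lin} and Proposition~\ref{P:sharp}(c) reproduce this pattern.
\end{remark}

\section{Proofs}

We start by fixing conventions and recalling two tools. In Darboux coordinates $\{q,p\}=1$, and a function $u$ evolves along the flow $\phi^t_H$ by $\dot u=\{u,H\}$. Isotopies are compactly supported.

Let $\Phi=(F,G)$ be a locally Lipschitz map from a symplectic $2n$-manifold to $\R^2$, with compact fibre over $y$. Take a relatively compact open neighborhood $O$ of this fibre, and a smooth function $\beta$ of integral $1$, supported in a disc about $y$ which misses $\Phi(\partial O)$. The \emph{flux} of the fibre is
\begin{equation}\label{E:flux}
\int_O\beta(F,G)\,dF\wedge dG\wedge\omega^{n-1}=\frac1n\int_O\beta(F,G)\{F,G\}\,\omega^n .
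\end{equation}
By Stokes' theorem, applied after smoothing, the flux is independent of the choices. It is invariant under homotopies during which the fibre stays in a compact set, and it vanishes if $\omega$ is exact near the fibre. For a regular fibre of a smooth map it is the integral of $\omega^{n-1}$. The same definition applies to any open and closed part of a fibre.

The second tool is Edtmair's smooth version of Banyaga's perfectness theorem~\cite{Ba}. We use it once, and only when $2n\geqslant6$.

\begin{proposition}[\cite{E1}]\label{P:Edtmair}
Let $B'\Subset B$ be concentric open balls in $\R^{2k}$, $k\geqslant1$. There are an integer $N$, a $C^\infty$-neighborhood $\mathcal N$ of the identity in the kernel of the Calabi homomorphism on $\Ham_c(B')$, and maps $u_j,v_j:\mathcal N\to\Ham_c(B)$ which take smooth families to smooth families, such that $\phi=\prod_{j=1}^N[u_j(\phi),v_j(\phi)]$ for all $\phi\in\mathcal N$.
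\end{proposition}

Our main task is to make a map commute near one fibre of zero flux. In Lemma~\ref{L:fibre} we push the whole bracket into a single thin flow box $[0,\ell]\times[-1,1]\times T$ of the first function. The preceding lemmas solve the equation $\{F,G\}=0$ in such a box, however small $\ell$ is.

Fix a connected non-compact symplectic manifold $T$ of dimension $2m=2n-2$. A \emph{state} is a germ along $\{0\}\times T$ of a smooth function $G(a,x)$ on $\R\times T$, such that $0$ is a regular value of $G(0,\cdot)$. Its \emph{domain} is $\{G(0,\cdot)\geqslant0\}\subset T$. A \emph{drop} is a state which has non-empty domain and equals $-1$ for $x$ outside a compact set. The \emph{volume germ} of a drop is the germ at the origin of
$$V_G(a,b)=\vol\{x\in T\,|\,G(a,x)\geqslant b\}.$$
It is smooth, and $\partial_bV_G<0$.

\begin{definition}\label{D:transition}
Let $X=[0,\ell]\times[-1,1]\times T$, with coordinates $(t,E,x)$ and the split symplectic form, $\{t,E\}=1$. A transition of length $\ell$ from a state $G_0$ to a state $G_1$ consists of an admissible function $F$ on $X$ and an admissible function $G$ on a neighborhood of $\{F=0\}$, such that
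\begin{enumerate}
\item[(a)] $F=E$ outside a compact subset of the interior of $X$;
\item[(b)] $G=G_0(E,x)$ near $t=0$ and also for $x$ outside a compact set, while $G=G_1(E,x)$ near $t=\ell$;
\item[(c)] $F$ and $G$ commute near $\{F=G=0\}$.
\end{enumerate}
We denote by $d(G_0,G_1)\in[0,\infty]$ the infimum of those $\ell$ for which transitions of length $\ell$ exist in both directions.
\end{definition}

The pair $(E,G_0(E,x))$ commutes, so transitions can be lengthened. They can also be concatenated, so $d$ satisfies the triangle inequality. Clearly $d$ is invariant under symplectomorphisms of $T$. It is invariant under \emph{relabelling} $G\mapsto\theta(a,G)$, where the $\theta(a,\cdot)$ are diffeomorphisms of $\R$ supported in $(-1,1)$ and $\theta(0,0)=0$: replace $(F,G)$ by $(F,\theta(F,G))$. Finally, two drops which have the same domain and agree near its boundary are at distance zero, by linear interpolation. We use these facts freely.

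\begin{lemma}\label{L:transport}
Let $H(\sigma,a,x)$, $\sigma\in[0,1]$, be a compactly supported Hamiltonian on $T$ depending on a parameter $a$, with time-one map $\phi_a$. If $G_0$ is a drop and $G_1(a,x)=G_0(a,\phi_a^{-1}x)$, then $d(G_0,G_1)\leqslant\max|H(\cdot,0,\cdot)|$.
\end{lemma}

\begin{proof}
Let $\ell$ exceed this maximum. Reparametrizing time, we get a Hamiltonian $\hat H(t,a,x)$ on $[0,\ell]$ which vanishes near the ends and satisfies $|\hat H(t,0,x)|<1$. Let $\phi_a^t$ be its flow. Put $\Lambda=1+A\beta(t)\rho(x)$, where $\beta$ and $\rho$ are cutoff functions, compactly supported in $(0,\ell)$ and in $T$, such that $\beta\rho=1$ near the support of $\hat H$ and $\rho=1$ near the domain of $G_0$. For large $A$ we have $\Lambda>\partial_a\hat H$. Hence the hypersurfaces
$$E=a\Lambda(t,x)-\hat H(t,a,x),\qquad |a|\text{ small},$$
foliate a neighborhood of the one with $a=0$. Let $F=a$ on them, and extend $F$ without new zeros so that (a) holds. Put $G=G_0(F,(\phi^t_F)^{-1}x)$.

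The characteristics of $\{F=a\}$ project to trajectories of $\hat H-a\Lambda$. Near the common zeros of $F$ and $G$ we have $\rho=1$, so there these are trajectories of $\hat H$, along which $G$ is constant. Thus $(F,G)$ is a transition. The reversed isotopy gives the other direction.
\end{proof}

Consequently, the distance between two drops is unchanged when both are composed with a smooth family $\chi_a$ in $\Ham_c(T)$. Indeed, the path $\sigma\mapsto\chi_0^{-1}\chi_{\sigma a}$ is generated by a Hamiltonian which vanishes at $a=0$.

The next lemma says that the cost of a modification depends only on the place where it is made. It is here that singularities enter.

\begin{lemma}\label{L:local}
Let $Z\subset T$ be compact. Let $G_0,G_1$ be states which agree outside $Z$, and let $C_0,C_1$ be drops which agree outside $Z$. If $C_i=G_i$ near $Z$ for $i=0,1$, then $d(G_0,G_1)\leqslant2\,d(C_0,C_1)$.
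\end{lemma}

\begin{proof}
Given a transition of length $\ell'$ from $C_0$ to $C_1$, and $\ell>2\ell'$, we construct a transition of length $\ell$ from $G_0$ to $G_1$. Take $\epsilon>0$ with $2\ell'+8\epsilon\ell<\ell$. Choose a smooth $s:T\to[0,2\epsilon]$, equal to $2\epsilon$ on $Z$, and compactly supported in an open set where $C_i=G_i$. Choose $\beta:[0,\ell]\to[-\frac14,1]$, vanishing near the ends, such that $\beta(\ell/2)=1$ and such that $\lambda(v)=\int_0^v\beta$ vanishes at $\ell/2$ and at $\ell$.

Let $\Pi=[0,\ell]\times[-\epsilon,3\epsilon]$, with coordinates $(v,u)$ and $\{v,u\}=1$. On $\Pi\times T$ put
$$F=u-\beta(v)s(x),\qquad \hat x=\phi_s^{\lambda(v)}(x).$$
Along the flow of $F$ we have $\dot v=1$, and $\hat x$ is constant. So every function of $(F,\hat x)$ commutes with $F$. Note that $F<0$ on the bottom edge of $\Pi$ and $F>0$ on the top edge.

Let $\tilde\Pi\to\Pi$ be the double cover branched at $(\ell/2,\epsilon)$, with the smooth and symplectic structures given by~\eqref{E:cover}. Smooth functions on $\Pi\times T$ pull back to admissible functions, and brackets are preserved. The cover has two sheets over the left half $\{v<\ell/2\}$ and two over the right half. Label each pair by $1,2$, so that equal labels are adjacent along $\{v=\ell/2,\,u<\epsilon\}$ and different labels are adjacent along $\{v=\ell/2,\,u>\epsilon\}$. Pull back $F$, and define $G$ near $\{F=0\}$ by
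$$\begin{array}{c|cc}
 &\text{left}&\text{right}\\ \hline
\text{sheet }1&G_0(F,\hat x)&G_1(F,\hat x)\\
\text{sheet }2&C_1(F,\hat x)&C_0(F,\hat x)
\end{array}$$
These formulas fit together. Indeed, on $\{v=\ell/2,\,F=0\}$ we have $\hat x=x$ and $u=s(x)$. If $u\leqslant\epsilon$, then $x\notin Z$, so $G_0=G_1$ and $C_1=C_0$ near $x$. If $u\geqslant\epsilon$, then $s(x)>0$, so $G_0=C_0$ and $C_1=G_1$ near $x$. Near the branch locus all four formulas agree. Hence $G$ is admissible and commutes with $F$.

Now glue the rectangle $[0,\ell']\times[-1,1]$, which carries the given transition, to $\tilde\Pi$. Its side $t=0$ is attached to the right end of sheet $2$, and its side $t=\ell'$ to the left end of sheet $2$, by $E=u$. The functions match, and we get $F,G$ on $\Sigma\times T$, where $\Sigma$ is a surface of area $2\ell'+8\epsilon\ell$.

Along the boundary of the disc $\tilde\Pi$ the ends occur in the order left $1$, right $1$, left $2$, right $2$. So $\Sigma$ is an annulus, and $F<0$ on one of its boundary circles. The other circle consists of the two ends of sheet $1$, the bottom edge joining them, and an arc on which $F>0$. Embed $\Sigma$ into $[0,\ell]\times(-1,1)$ so that $(t,E)=(v,u)$ near the two ends of sheet $1$ and on its part $\{u\leqslant\epsilon/2\}$. The rest of $\Sigma$ lands in the upper half of the rectangle. This half has area $\ell$, which exceeds the area of $\Sigma$, so Moser's theorem allows us to make the embedding symplectic. Extend $F$ to $X$ without new zeros, so that $F=E$ for $E\leqslant-2\epsilon$ and near the boundary of the rectangle.

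We may arrange that for $x$ outside a compact set $Z'$, the function $F$ is independent of $x$ and equals $E$ on $\{E\leqslant\epsilon/2\}$. For these $x$, its zeros form the segment $\{E=0\}$, near which $G=G_0(E,x)$, and a closed curve near which $G=-1$. Replace $F$ by $\rho F+(1-\rho)E$, where $\rho(x)$ is a compactly supported cutoff equal to $1$ near $Z'$. The new zeros lie in $\{E>\epsilon/2,\ x\notin Z'\}$, and we put $G=-1$ on that set. The result is the required transition.
\end{proof}

We next describe small modifications of a drop. A \emph{box} is a symplectically embedded copy in $T$ of $Q=I\times J\times B$, with coordinates $(q,p,w)$. Here $I,J$ are compact intervals, $J$ is centered at $0$, and $B\subset\R^{2m-2}$ is a closed ball (a point if $m=1$). The box is a \emph{site} of a drop $G$ if $G=p$ on it. A \emph{dent} is a smooth function $h(q,b,w,a)$ with $\partial_bh<1$, whose support in $(q,b,w)$ is a compact subset of the interior of $Q$. We denote by $G[h]$ the drop which equals $G$ outside $Q$, and whose $b$-level in $Q$ is $\{p=b-h(q,b,w,a)\}$. For dents in several disjoint sites we write $G[h_1,\dots,h_L]$. We have
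$$V_{G[h]}-V_G=\int h\,dq\,dw .$$

For fixed $(a,b)$, regard $h$ as a Hamiltonian on $B$ with time $q$. It generates a path $\gamma(q)$ of compactly supported Hamiltonian diffeomorphisms of the interior of $B$. The endpoint is the \emph{holonomy} of $h$, and its Calabi invariant is $\int h\,dq\,dw$. For $m=1$ we use the group $\R$ instead, and $\gamma$ is the primitive of $h$. Holonomies are considered only for $(a,b)$ near the origin.

Suppose that $h^\sigma$, $\sigma\in[0,1]$, are dents with the same holonomy. Let $K^\sigma(q,b,w,a)$ be the Hamiltonian generating $\sigma\mapsto\gamma^\sigma(q)$. It vanishes for $q$ near the ends of $I$, and satisfies the usual identity $\partial_\sigma h-\partial_qK+\{h,K\}=0$. This identity can be written as $\partial_\sigma(p+h)+\{p+h,K\}=0$. Therefore the Hamiltonian $K^\sigma(q,G[h^\sigma],w,a)$, cut off away from the zero level, carries the levels of $G[h^0]$ near zero to those of $G[h^\sigma]$. By Lemma~\ref{L:transport},
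\begin{equation}\label{E:gauge}
d(G[h^0],G[h^1])\leqslant\max|K| .
\end{equation}
For simultaneous deformations in disjoint sites the bound is the maximum of the individual bounds.

Call two disjoint sites \emph{stacked} if, in some box $I\times J\times B$, they have the form $I\times J_i\times B$, $i=1,2$, with $p$ recentered, where $J_1,J_2$ are intervals of equal length in the interior of $J$.

\begin{lemma}\label{L:exchange}
Let $h,h'$ be dents with $\partial_bh,\partial_bh'<1/3$, placed in two stacked sites of a drop $G$. Then $d(G[h,h'],G[h',h])=0$.
\end{lemma}

\begin{proof}
Let $\kappa>0$ be small. Choose a smooth $\psi:\R\to\R$ which fixes the points of $\kappa\mathbb{Z}$, such that $0\leqslant\psi'\leqslant3$ and $\psi'$ is supported in the intervals $\kappa[j+\frac14,j+\frac34]$, $j\in\mathbb{Z}$. Put $\psi_\sigma=(1-\sigma)\id+\sigma\psi$. The paths $\gamma\circ\psi_\sigma$ are generated by the dents $\psi_\sigma'(q)h(\psi_\sigma(q),\cdot)$, and here $K^\sigma=(\psi(q)-q)h(\psi_\sigma(q),\cdot)=O(\kappa)$. By~\eqref{E:gauge}, at a cost of $O(\kappa)$ we may therefore assume that $h$ and $h'$ are supported over the above intervals.

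Choose a drop $C$ as follows. It equals $-1$ outside the interiors of the sets $\kappa[j+\frac18,j+\frac78]\times J_i\times B$. Its restrictions to the two sites are translates of each other. In each site it agrees with $G$ near the supports of both $h$ and $h'$, so that these dents can be inserted in $C$.

Fix a Hamiltonian $H(\sigma,q,p)$, compactly supported in the interior of $[0,1]\times J$, whose time-one map interchanges the two rectangles $[\frac18,\frac78]\times J_i$ by translations. Apply the Hamiltonians $\kappa H(\sigma,q/\kappa-j,p)$ for all relevant $j$ simultaneously, cut off by a function of $|w|$ near $\partial B$. The time-one map takes $C[h,h']$ to $C[h',h]$. By Lemmas~\ref{L:transport} and~\ref{L:local}, the distance in question is $O(\kappa)$. Now let $\kappa\to0$.
\end{proof}

\begin{lemma}\label{L:dent}
Let $h_\tau$ be a smooth family of dents in a site $Q$ of a drop $G$. Assume that $h_0=0$, and that $\int h_\tau\,dq\,dw=0$ for $(a,b)$ near the origin. Then $d(G,G[h_\tau])=o(\tau)$ as $\tau\to0$.
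\end{lemma}

\begin{proof}
Cutting off a dent in the variable $b$, away from $b=0$, moves the drop by distance zero. Hence, for small $\tau$, our dents fit into boxes of any prescribed height.

\begin{claim}\label{Cl:gauge}
If two smooth families of dents $k_\tau,k'_\tau$ in $Q$ vanish at $\tau=0$ and have the same holonomy, then $d(G[k_\tau],G[k_\tau'])=o(\tau)$.
\end{claim}

\begin{proof}
Let $\gamma_\tau,\gamma'_\tau$ be the corresponding paths. Then $\mu_\tau=\gamma'_\tau\gamma_\tau^{-1}$ is a loop, and $\mu_0=\id$. For small $\tau$, the paths $\mu_{\sigma\tau}\gamma_\tau$ define dents $k^\sigma$ with constant holonomy, where $k^0=k_\tau$ and $k^1=k'_\tau$. Moreover $|K^\sigma|\leqslant A|\tau|$, for some constant $A$.

Fix an integer $L$. Choose $L$ stacked boxes in $Q$, the first one centered at $p=0$, and a drop $C$ having all of them as sites. For small $\tau$, \eqref{E:gauge} gives
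$$d\big(C[k^0,k^{1/L},\dots,k^{1-1/L}],\ C[k^{1/L},k^{2/L},\dots,k^1]\big)\leqslant A|\tau|/L .$$
By Lemma~\ref{L:exchange}, the second drop is at distance zero from the drop $C[k^1,k^{1/L},\dots,k^{1-1/L}]$. In total only the first dent has changed, so Lemma~\ref{L:local} gives $d(G[k^0],G[k^1])\leqslant2A|\tau|/L$. Since $L$ is arbitrary, the claim follows.
\end{proof}

If $m=1$, the holonomy of $h_\tau$ is trivial and we are done. Let $m\geqslant2$. The holonomy $\phi$ of $h_\tau$ has zero Calabi invariant, so Proposition~\ref{P:Edtmair} applies for small $\tau$. Write $u_j(\phi)=\alpha_ju_j(\id)$ and $v_j(\phi)=\beta_jv_j(\id)$. Then $\alpha_j,\beta_j$ depend smoothly on $(\tau,a,b)$ and equal the identity at $\tau=0$. In the product of commutators, move all the factors $u_j(\id)^{\pm1},v_j(\id)^{\pm1}$ to the right, where they multiply to the identity. We obtain
$$\phi=\prod_{i=1}^{4N}c_i\delta_ic_i^{-1},\qquad (\delta_1,\delta_2,\delta_3,\delta_4,\dots)=(\alpha_1,\beta_1,\alpha_1^{-1},\beta_1^{-1},\dots),$$
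where the $c_i$ do not depend on $(\tau,a,b)$.

Choose a row of $4N$ disjoint congruent sites $I_i\times J'\times B$ in $Q$, ordered from right to left, with $J'$ much shorter than $J$. Each $\delta_i$ is the holonomy of a dent $k_i$ in such a site, smooth in $\tau$ and vanishing at $\tau=0$: use the path obtained by letting the parameter run from $0$ to $\tau$. By Claim~\ref{Cl:gauge}, $G[h_\tau]$ is at distance $o(\tau)$ from $G[k_1\circ c_1^{-1},\dots,k_{4N}\circ c_{4N}^{-1}]$.

The $c_i$ can be removed at no cost. To see this, take a drop $C$ having the $i$-th site and a second site stacked above it. Cutting off a Hamiltonian for $c_i$ in the variables $(q,p)$, we get a symplectomorphism $\Xi$ which is the identity on the first site and acts as $\id\times c_i$ on the second. The drop $C'=C\circ\Xi^{-1}$ has the same two sites. Lemma~\ref{L:exchange} for $C$, transported by $\Xi$, gives $d(C'[k_i,0],C'[0,k_i\circ c_i^{-1}])=0$. The same lemma for $C'$ gives $d(C'[0,k_i\circ c_i^{-1}],C'[k_i\circ c_i^{-1},0])=0$. It remains to apply Lemma~\ref{L:local}.

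The dents $k_i$ can also be permuted at no cost, since any two sites of the row become stacked after a symplectomorphism which acts on each by a translation in the $(q,p)$-plane. Put them in the order $\alpha_1,\alpha_1^{-1},\beta_1,\beta_1^{-1},\dots$. The row now has trivial holonomy, and one more application of Claim~\ref{Cl:gauge} finishes the proof.
\end{proof}

\begin{lemma}\label{L:isotopy}
If two drops $G_0,G_1$ have isotopic domains and the same volume germ $V$, then $d(G_0,G_1)=0$.
\end{lemma}

\begin{proof}
Let $\theta_\tau$ be the isotopy, and let $\mu$ be the volume form. The families $\theta_\tau^*\mu$ and $(1-\tau)\mu+\tau\theta_1^*\mu$ agree at $\tau=0,1$. By Moser's theorem with parameters, we may change the isotopy, keeping its endpoints, so that they agree for all $\tau$. Then the volume of the domain is constant along the isotopy. Choosing defining functions and relabelling, we get a smooth path of drops $G_\tau$ with volume germ $V$.

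By Lemma~\ref{L:local}, we may add to all the domains one more component, a small ball far from the others, near which $G_\tau$ does not depend on $\tau$ or $a$. Let $x'$ be a point of its boundary. It suffices to prove that
\begin{equation}\label{E:small}
d(G_{\tau_0},G_\tau)=o(\tau-\tau_0)\qquad\text{for every }\tau_0,
\end{equation}
since then $\tau\mapsto d(G_0,G_\tau)$ is finite and has zero derivative.

Fix a drop $C$ with a site $Q$. Let $x$ be a boundary point of the original domain of $G_{\tau_0}$. Near each of $x,x'$, the function $G_{\tau_0}(0,\cdot)$ is the coordinate $p$ of a Darboux chart. The group $\Ham_c(T)$ acts transitively on pairs of germs of Darboux charts at distinct points. Hence there are neighborhoods $D$ of $x$ and $D'$ of $x'$, and a Hamiltonian diffeomorphism which moves them into the interior of $Q$ and turns $G_{\tau_0}(0,\cdot)$ into $p$ on them. After shrinking $D,D'$, the same can be done for any smooth family of functions close to $G_{\tau_0}(0,\cdot)$, by a smooth family of Hamiltonian diffeomorphisms. Cover the boundary of the original domain by finitely many such sets $D_1,\dots,D_l$, with a common $D'$. Let $\chi_1,\dots,\chi_l$ be a subordinate partition of unity near that boundary.

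For $\tau$ close to $\tau_0$ and $0\leqslant j\leqslant l$, take the drop
$$G_{\tau_0}+(\chi_1+\dots+\chi_j)(G_\tau-G_{\tau_0}).$$
In a site inside $D'$, insert a dent $\lambda_j(\tau,a,b)\beta(q,w)$, where $\beta$ is a fixed bump of integral $1$, so that the volume germ becomes $V$. Call the result $G^j_\tau$. We can take $\lambda_j=0$ for $\tau=\tau_0$ and for $j=0,l$. Then $G^0_\tau=G_{\tau_0}$ and $d(G^l_\tau,G_\tau)=0$.

The drops $G_\tau^{j-1}$ and $G_\tau^j$ differ only in $D_j\cup D'$. Apply to both a smooth family of Hamiltonian diffeomorphisms, depending on $(\tau,a)$, which turns $G_\tau^{j-1}$ into $p$ on these sets as above. Their distance does not change, and the second drop is now obtained from the first by inserting a dent $h_\tau$ in $Q$. This dent has zero integral and vanishes at $\tau=\tau_0$. By Lemmas~\ref{L:local} and~\ref{L:dent},
$$d(G^{j-1}_\tau,G^j_\tau)\leqslant2\,d(C,C[h_\tau])=o(\tau-\tau_0).$$
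Summing over $j$, we get~\eqref{E:small}.
\end{proof}

We now remove the assumption on the topology of the domains.

\begin{proposition}\label{P:drops}
Any two drops with the same volume germ are at distance zero.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:isotopy} and relabelling, the distance between two drops with equal volume germs depends only on the isotopy classes of their domains $\Omega_0,\Omega_1$ and on their common volume $v$. Denote it by $d_v(\Omega_0,\Omega_1)$. It is defined for all $0<v<\vol T$, since by Moser's theorem every isotopy class contains a domain of volume $v$.

Any two domains are joined by a generic path of defining functions, which equal $-1$ near infinity and are positive somewhere. The isotopy class changes only at finitely many moments. At such a moment the zero level of the function $g$ contains exactly one critical point, which is non-degenerate. Call the number $k$ of positive squares of the Hessian the \emph{type} of $g$, and put $\Omega_\pm(g)=\{g\pm\epsilon\geqslant0\}$, for small $\epsilon>0$. Thus $\Omega_+(g)$ is obtained from $\Omega_-(g)$ by attaching a $k$-handle. We have to show that $e_v(g)=d_v(\Omega_-(g),\Omega_+(g))$ vanishes.

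\begin{claim}\label{Cl:handle}
If $g$ and $\tilde g$ have the same type, then for every $v$ there are arbitrarily small $\tilde v$ with $e_v(g)\leqslant2e_{\tilde v}(\tilde g)$.
\end{claim}

\begin{proof}
Move $g$ by an isotopy so that $\vol\{g\geqslant0\}=v$. By the Morse lemma, we can move $\tilde g$ by an isotopy so that it agrees with $g$ near the critical point $x_0$ and near some regular zero $x_1$. Taking these neighborhoods small, we can also make $\vol\{\tilde g\geqslant0\}$ as small as we wish.

Add to both functions $\pm\epsilon$ times a bump supported near $x_0$. Let $V_\pm(b)$ be the volume germs of the two drops so obtained from $g$. Choose a germ $W(b)$ with $W(0)=v$ and $W'(0)<V_\pm'(0)$. In a site near $x_1$, insert the dents $(W-V_\pm)(b)\beta(q,w)$, suitably extended in $b$, where $\beta\geqslant0$ has integral $1$. This is possible, since $W-V_\pm$ is small and decreasing at $0$. The two drops obtained from $g$ now have volume germ $W$. The two obtained from $\tilde g$ differ from each other in the same way, so their volume germs are equal too. Apply Lemma~\ref{L:local}.
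\end{proof}

We argue by induction on $k$. For $k=0$, by Claim~\ref{Cl:handle} it is enough to show that $d_v$ between a ball and a union of two balls tends to zero with $v$. Take Darboux coordinates $(z,w)\in\mathbb{C}\times\R^{2m-2}$, $z=q+ip$, and a small $\rho>0$. Let $\gamma(t)$ go from $0$ to $2\rho$, or back, and be constant near the ends of $[0,\ell]$. Since $\{\operatorname{Re}\varpi,\operatorname{Im}\varpi\}=1$, the admissible functions
$$F=E+\gamma'(t)\operatorname{Im}\varpi(z),\qquad G=\rho^2-|\varpi(z)-\gamma(t)|^2-|w|^2$$
commute. Compose $G$ with a smooth sign-preserving function which is the identity near $0$ and equals $-1$ below $-\rho^2$. Cut off the second term of $F$ between the balls of radii $10\rho$ and $20\rho$. If $\ell$ is a large enough constant times $\rho^2$, this term is less than $1/2$ in absolute value, so we can also cut it off near $E=\pm1$ without creating zeros.

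For $\gamma=0$ the function $G$ is smooth, as $|\varpi(z)|^2=|z|^2/2$, and its domain is an ellipsoid. For $\gamma=2\rho$ it is smooth since it equals $-1$ near $z=0$, and its domain consists of two balls. The two volume germs are equal, because $\varpi$ is two-to-one and preserves the area form. So we have transitions of length $O(\rho^2)$ in both directions, which settles the case $k=0$.

Let $k\geqslant1$. Take a bump function with a single maximum, and create on its slope a cancelling pair of critical points of types $k-1$ and $k$. Its successive superlevel sets are a ball, a domain $\Omega$, and again a ball. By the induction hypothesis, $d_v$ between a ball and $\Omega$ is zero for all $v$. Hence there is a function $\tilde g$ of type $k$ with $e_v(\tilde g)=0$ for all $v$, and Claim~\ref{Cl:handle} completes the induction.
\end{proof}

\begin{lemma}\label{L:fibre}
Let $U$ be a connected symplectic manifold of dimension $2n\geqslant4$. Let $(f,g):U\to\R^2$ be a smooth map whose zero fibre is compact and has zero flux. Then there are admissible functions $F,G$, equal to $f,g$ outside a compact set, which commute near $\{F=G=0\}$.
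\end{lemma}

\begin{proof}
Compactly supported changes of $(f,g)$ preserve the assumptions. Choose a compact connected domain $U_0$ with smooth boundary, whose interior $U_1$ contains the fibre. After a small perturbation, $0$ is a regular value of $f$ on $U_0$ and on $\partial U_0$. We may assume that $S=\{f=0\}\cap U_1$ is non-empty. If $S$ is disconnected, two of its components are joined by an arc in $U_1$ which otherwise misses $S$, and changing the sign of $f$ in a thin tube around this arc connects them. So we may assume that $S$ is connected.

Let $\theta$ be a smooth sign-preserving function on $\R$, constant on both sides of a small interval around $0$. As $g\ne0$ on $\overline S\cap\partial U_0$, the bracket $\{\theta(g),f\}$ has compact support $Z$ on $S$.

The flow of $f$ on $S$ has no fixed points. We claim that there is a compact connected hypersurface in $S$, with non-empty boundary and transverse to the flow, whose interior $T$ meets the orbit of every point of $Z$. First choose finitely many transverse discs whose interiors meet all these orbits, and make them disjoint one at a time. Each point of the next disc can be moved off the previous discs by flowing for a short time. So we may cover this disc by finitely many small ones, and move them by distinct short times. Since $\dim S\geqslant3$, generic arcs in $S$ are embedded, disjoint, and nowhere tangent to the flow. Joining the boundaries of the discs by thin transverse bands along such arcs gives the claim.

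The hypersurface $T$ is symplectic. After multiplying $f$ by a positive constant, which is harmless, the symplectic flow box theorem gives $\ell>0$ and a symplectic embedding of $X=[0,\ell]\times[-1,1]\times T$ into $U_1$, on which $f=E$.

Near $S$, write $\{\theta(g),f\}$ as a finite sum of functions $k_i$ with small supports, so that $k_i\circ\phi_f^{t_i}$ is supported in the interior of $X$ for suitable times $t_i$. Put
$$g'=\theta(g)+\sum_i\int_0^{t_i}k_i\circ\phi^t_f\,dt .$$
Then $\{g',f\}=\sum_ik_i\circ\phi_f^{t_i}$ near $S$, so there $f$ and $g'$ commute outside a compact subset of the interior of $X$. After adding a small generic constant to $g'$, its restrictions $G_0,G_1$ to $\{t=0\}$ and $\{t=\ell\}$ are states which agree outside a compact set. Choose drops $C_0,C_1$ as in Lemma~\ref{L:local}.

The zero fibre of $(f,g')$ in $U_1$ has zero flux, by linear homotopy from $(f,g)$. On $X$ we have $\{g',f\}=\partial_tg'$. Hence, for every $\beta$ supported near the origin, \eqref{E:flux} gives
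$$0=\int_X\beta(E,g')\,\partial_tg'=\int\beta(a,b)\,(V_{C_1}-V_{C_0})(a,b)\,da\,db .$$
Thus $V_{C_0}=V_{C_1}$. By Proposition~\ref{P:drops} and Lemma~\ref{L:local}, there is a transition of length $\ell$ from $G_0$ to $G_1$. Substitute it for $(f,g')$ on $X$.

We obtain $F$ on $U$, and $G$ near $\{F=0\}\cap U_1$, which commute near their common zeros. Outside a compact subset of $\{F=0\}\cap U_1$, the functions $G$ and $g$ are non-zero and have the same sign. Replace $G$ by $\chi G+(1-\chi)g$, where $\chi$ is a cutoff equal to $1$ near this compact subset.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $r,y,U$ satisfy~\eqref{E:rad}, and let $\Psi$ be a compactly supported Lipschitz map with $\|\Psi-\Phi\|<r$. During the linear homotopy from $\Phi$ to $\Psi$, the fibre over $y$ in $U$ stays in a compact subset of $U$. So the fibre of $\Psi$ has non-zero flux, and the components of $\Psi$ do not commute. This proves the lower bound.

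For the upper bound, fix $r>\rad(f,g)$ and $\epsilon>0$. Divide $\R^2$ into squares of side $\epsilon$ by a grid having the origin as a vertex. Consider finitely many of these open squares $P$, tiling a large square which contains the image of $\Phi$. In each of them choose a regular value $y_P$.

For each $P$ and each component $U$ of $\{|\Phi-y_P|<r\}$, join the components of $U\cap\Phi^{-1}(y_P)$ by finitely many embedded arcs in $U$. By general position, the arcs are pairwise disjoint and miss the fibres over the other chosen values. Surround them by disjoint open sets $O\subset U$, diffeomorphic to balls, which still miss these fibres. On each $O$ replace $\Phi$ by $(1-\chi)\Phi+\chi y_P$, where $\chi$ is a cutoff equal to $1$ exactly on the arc. The new map $\Phi_1$ satisfies $\|\Phi_1-\Phi\|<r$.

The fibre $\Phi_1^{-1}(y_P)$ is a finite disjoint union of compact sets of two kinds. Those of the first kind are the sets $U\cap\Phi^{-1}(y_P)$ together with their arcs. They are connected, and have zero flux since $r>\rad(f,g)$. Those of the second kind lie in the balls $O$ chosen for other squares, where $\omega$ is exact. Therefore, in every connected component of $\Phi_1^{-1}(P)$, the fibre over $y_P$ has zero flux.

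Apply Lemma~\ref{L:fibre} to $\Phi_1-y_P$ in each of the finitely many components which meet the fibre, for all $P$. We get a compactly supported admissible map $\Phi_2$ whose components commute near the chosen fibres. We may assume that $\Phi_2$ takes $\Phi_1^{-1}(P)$ into $P$: multiply $\Phi_2-y_P$ by a suitable positive function, equal to $1$ near the fibre and outside a compact set. By compactness, the components of $\Phi_2$ commute over a small disc $\Delta_P\subset P$ around $y_P$.

Let $\pi:\R^2\to\R^2$ be a smooth map which takes each closed square of the grid into itself, and takes $\overline P\setminus\Delta_P$ into $\partial P$. To construct it, first expand each $\Delta_P$ over most of $P$, and then collapse a neighborhood of $\epsilon\mathbb{Z}$ in each coordinate. Put $(F,G)=\pi\circ\Phi_2$. Composition with $\pi$ multiplies the bracket by the Jacobian of $\pi$, which vanishes on $\overline P\setminus\Delta_P$. So $F$ and $G$ commute. They are admissible, and they are compactly supported since $\pi(0)=0$. Finally, $\|F-f\|,\|G-g\|\leqslant r+\epsilon$.
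\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:sharp}]
(a) Let $F$ be Lipschitz, let $G$ be $C^1$, and suppose that they commute. Mollify $F$ in charts, and approximate $G$ in $C^1$. Since $dF$ is bounded and $dG$ is continuous, the brackets of the smooth approximations tend to zero uniformly. By~\cite[Theorem 1.2]{B2}, for every $c>0$ there is a pair with $\|\{f,g\}\|=c$ such that $\|F'-f\|+\|G'-g\|\geqslant\frac12-\|\{F',G'\}\|/c$ for all smooth $F',G'$. Hence $\|F-f\|+\|G-g\|\geqslant\frac12$, however small $c$ is.

(b) On $\R^4/\mathbb{Z}^4$ let $\{q_1,p_1\}=1$ and $\{q_2,p_2\}=\alpha\notin\mathbb{Q}$. For integers $j,k$ put $\xi=jq_1+kq_2$, $\eta=p_1+p_2$, $f=\sin2\pi\xi$ and $g=\sin2\pi\eta$. Then $\{f,g\}=4\pi^2(j+k\alpha)\cos2\pi\xi\cos2\pi\eta$, and $j+k\alpha$ can be made arbitrarily small and non-zero. The set $\{|\xi|,|\eta|<\frac14\}$ is mapped properly onto $(-1,1)^2$, and the bracket has constant sign on it. So $\rad(f,g)\geqslant1$, and Theorem~\ref{T:main} applies.

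(c) As observed in~\cite{B2}, every symplectic $4$-manifold contains symplectic discs of arbitrarily large area. So for every $R$ there is $\epsilon>0$ such that it contains the set $\{|q_1|,|p_1|<2R,\ |p_2|<2\epsilon\}\subset\R^2\times T^*S^1$. Fix a smooth map $\Psi:\R^3\to\R^3$, compactly supported in $(-2,2)^3$ and equal to the identity on $[-1,1]^3$. The three components of $\Psi(q_1/R,p_1/R,p_2/\epsilon)$ have brackets $O(R^{-2})$.

Let $\Psi'$ be a Lipschitz map at distance less than $1$ from this triple, and let $\sigma$ be a $3$-form of integral $1$ supported close to the origin. By Stokes' theorem, the integral of $\Psi'^*\sigma\wedge dq_2$ over $\{|q_1|,|p_1|\leqslant R,\ |p_2|\leqslant\epsilon\}$ is non-zero. But if the components of $\Psi'$ commute pairwise, then $d\Psi'$ has rank at most $2$ almost everywhere, and $\Psi'^*\sigma=0$.
\end{proof}

\end{document}
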